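\documentclass[11pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\stat}[1]{\medskip\noindent{\bf Statement #1.}}
\newcommand{\prf}{\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Massless generations of quarks and leptons in $d=(3+1)$ from spinors in $d=(13+1)$
with the vielbein of an almost $S^{10}$ and two kinds of spin connection fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lukman and Manko\v c Bor\v stnik~\cite{LM} found mass protected families of spinors in a toy model
in $d=(5+1)$, with imaginary spin connection fields on an almost $S^2$ and one $U(1)$ charge.
We extend the model to an almost $S^{2n}$ with real spin connection fields and $U(n)$ symmetry,
and find all normalizable massless solutions for all $n$ and all strengths of the fields.
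In $d=(13+1)$ the round vielbein and a real torsion, singular at one point, give to one Weyl
spinor exactly two massless generations $\bar{\bf 5}+{\bf 10}$ of $SU(5)$ and no other massless
state. No additional gauge field and no boundary condition is needed, and the mass spectrum is
discrete. With a conical pole and the gauge fields of the family quantum numbers, the $64$ families
of the {\it spin-charge-family} theory give any prescribed number of generations up to $128$.
The massless states stay protected when the symmetry is broken to that of the {\it standard model}.
As in the toy model, the background fields are prescribed.
\end{abstract}
\maketitle

\section{Introduction}

The {\it spin-charge-family} theory~\cite{SCF} describes quarks and leptons by Weyl spinors in
$d=(13+1)$, coupled to vielbeins and to the gauge fields of the spin $S^{ab}$ and of the family
generators $\tilde S^{\tilde a\tilde b}$. It shares a well known difficulty with other
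Kaluza-Klein theories. On a smooth compact internal space, a spinor coupled only to gravity has
massless states which are vectorlike under the isometry group~\cite{Witten,AH}.

Non compact spaces~\cite{Wetterich} and torsion of the monopole or instanton type~\cite{Neville}
were proposed early as ways around this theorem. The refs.~\cite{hn,dn} remove one point from $S^2$
and choose an imaginary spin connection which leaves one massless spinor. The ref.~\cite{LM} includes
families and finds intervals of parameters with four, two or no mass protected spinors. That model
has only a $U(1)$ charge, and was meant as preparation for $d=(13+1)$.

The closest calculation in more dimensions is Smilga's study of the Dolbeault complex on $S^4$ and
$S^6$ with a point removed~\cite{Smilga}. His operator is the case $F=1$ of the one below. Its zero
modes are symmetric tensors, and they require a $U(1)$ gauge field. Krasnov~\cite{Krasnov} recently
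obtained the multiplets of one generation on a space of infinite volume, using a different twisting
line bundle for each multiplet and a selection rule. Baptista~\cite{Baptista} obtains chiral couplings
to the massive gauge fields, which do not come from isometries. We know of no earlier model in
$d=(13+1)$ in which a vielbein and a real spin connection alone make complete $SU(5)$ generations
massless and everything else massive. We construct one here.

Let ${\cal M}^{(2n+3)+1}$ break into flat ${\cal M}^{3+1}$ times $\mathbb R^{2n}$. We number the
extra coordinates by $s=1,\dots,2n$, use the positive metric for them, and put
$z_i=x^{2i-1}+ix^{2i}$, $\rho^2=\sum_i|z_i|^2$. In the units $2\rho_0=1$ of the ref.~\cite{LM} the
vielbein is
\begin{equation}
f^{\sigma}{}_{s}=h\,\delta^\sigma_s\,,\qquad h=f^{(1+\kappa)/2}\,,\qquad f=1+\rho^2\,,\qquad
0<\kappa\le1\,.
\label{viel}
\end{equation}
The volume is finite. For $\kappa=1$ this is the vielbein of the toy model: the round $S^{2n}$ without
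its southern pole $\rho=\infty$. For $\kappa<1$ that pole is the tip of a cone.

Let $J_{st}=-J_{ts}$ have the components $J_{2i-1,2i}=1$, with all other independent components zero.
We add to the Levi-Civita connection a totally antisymmetric torsion term $K$ and a family spin
connection,
\begin{align}
\nabla_s&=\nabla^{LC}_s+\tfrac14K_{tus}\gamma^t\gamma^u
+\tfrac i2\tilde S^{\tilde a\tilde b}\,\tilde\omega_{\tilde a\tilde b s}\,,\nonumber\\
K_{stu}&=\frac{2h}{3f}\,(v_sJ_{tu}+v_tJ_{us}+v_uJ_{st})\,,\qquad
v_s=(\re F)\,J_{st}x^t+(\im F)\,x^s\,,\label{fields}\\
\tilde\omega_{\tilde a\tilde b s}&=\frac{2h}{f}\,\tilde F_{\tilde a\tilde b}\,J_{st}x^t\,.\nonumber
\end{align}
The $\gamma^s$ are Hermitian, $\{\gamma^s,\gamma^t\}=2\delta^{st}$, and
$\tilde a,\tilde b\in\{0,1,2,3,5,\dots,d\}$ are indices of the family group. The complex constant $F$
collects two real strengths, so $K$ is real. We require the family matrix
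$\frac12\tilde S^{\tilde a\tilde b}\tilde F_{\tilde a\tilde b}$ to be Hermitian, and denote its
eigenvalues by $\tilde e$. The fields are invariant under $U(n)$. The corresponding total angular
momenta are the charges in $d=(3+1)$.

The Weyl equation separates. The masses in $d=(3+1)$ are the absolute values of the eigenvalues of
the symmetric operator
\begin{equation}
M=-i\gamma^s\nabla_s\,,\qquad\text{with the norm}\quad
\|\psi\|^2=\int h^{-2n}\,\psi^\dagger\psi\;d^{2n}x\,.
\label{M}
\end{equation}

In section~\ref{solutions} we find all normalizable solutions of $M\psi=0$ and give a criterion for
$M$ to be essentially self-adjoint with a discrete spectrum. Section~\ref{fourteen} contains the main
result, for $d=(13+1)$, and the count of generations. Section~\ref{symmetries} treats the symmetries
and the mass protection.

\section{Massless solutions for families of spinors on an almost $S^{2n}$}
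\label{solutions}

We first separate the angular variables. The decomposition is a spinor form of Folland's decomposition
of forms on $S^{2n-1}$~\cite{Folland}, and we derive what we need of it.

The nilpotents $\xi_i=\frac12(\gamma^{2i-1}+i\gamma^{2i})$ obey $\{\xi_i,\xi_{i'}^\dagger\}=\delta_{ii'}$.
Spinor states are built by the $\xi_i^\dagger$ from a vacuum $|0\rangle$. With
$N=\sum_i\xi_i^\dagger\xi_i$, the internal handedness is $(-1)^N$. We choose the Weyl representation
in $d$ dimensions in which even $N$ is left handed in $d=(3+1)$. The operators
\[
Q_+=\xi_i^\dagger\,\partial_{\bar z_i}\,,\quad Q_-=\xi_i\,\partial_{z_i}\,,\quad
Z_+=z_i\,\xi_i^\dagger\,,\quad Z_-=\bar z_i\,\xi_i
\]
commute with $U(n)$, have square zero, and obey
\begin{align}
\{Q_\pm,Z_\pm\}&=0\,,&\{Z_+,Z_-\}&=\rho^2\,,\nonumber\\
\{Q_+,Z_-\}&=\bar z_i\partial_{\bar z_i}+N\,,&\{Q_-,Z_+\}&=z_i\partial_{z_i}+n-N\,.
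\label{alg}
\end{align}

By conformal covariance $\gamma^s\nabla_s^{LC}=2h^{n+1/2}(Q_++Q_-)h^{-n+1/2}$. The torsion contributes to
$\gamma^s\nabla_s$ the term $\frac{h}{2f}\{v_s\gamma^s,\frac12J_{tu}\gamma^t\gamma^u\}$, where
$v_s\gamma^s=-iFZ_++i\bar FZ_-$ and $\frac12J_{tu}\gamma^t\gamma^u=i(n-2N)$. In a family with the
eigenvalue $\tilde e$ the family field contributes $2\tilde e\,\frac hf(Z_+-Z_-)$.
Writing $\psi=h^{n-1/2}\phi$, we find that $M$ acts on $\phi$ as $-2ihL$, with
\begin{equation}
L=Q_++Q_-+\frac1f\,(Z_+\,c_N-\bar c_N\,Z_-)\,,\qquad c_N=F\Big(\frac{n-1}2-N\Big)+\tilde e\,.
\label{L}
\end{equation}

For integers $0\le j\le n$ and $a,b\ge0$, with $b=0$ if $j=0$ and $a=0$ if $j=n$, put
\begin{equation}
\Omega=z_n^a\,\bar z_1^b\;\xi_1^\dagger\cdots\xi_j^\dagger|0\rangle\,,\qquad
k=a+n-j\,,\quad l=b+j\,,\quad\nu=k+l\,.
\end{equation}
Then $Q_\pm\Omega=0$, $Q_+Z_-\Omega=l\,\Omega$ and $Q_-Z_+\Omega=k\,\Omega$. The raising operators
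$z_i\partial_{z_{i'}}-\bar z_{i'}\partial_{\bar z_i}-\xi_{i'}^\dagger\xi_i$, $i>i'$, annihilate $\Omega$.
So $\Omega$ generates an irreducible representation $V_{jab}$. Leaving out a common shift by $\frac12$,
its highest weight is
\begin{equation}
\big(a,\,0^{\,n-1-j},\,(-1)^{j-1},\,-1-b\big)\,,\qquad 1\le j\le n-1\,,
\label{weights}
\end{equation}
where exponents denote repetition. For $j=0$ it is $(a,0^{\,n-1})$, and for $j=n$ it is
$((-1)^{n-1},-1-b)$. The same representation is generated by each of the vectors
\begin{equation}
\text{sector I:}\quad Z_-\Omega\,,\;Z_+\Omega\,;\qquad\qquad
\text{sector II:}\quad Z_+Z_-\Omega\,,\;Z_-Z_+\Omega\,.
\label{basis}
\end{equation}
Sector I has the handedness $(-1)^{j+1}$ and sector II has $(-1)^j$. For $j=0$ the first vector of each
pair vanishes, and for $j=n$ the second does. The others are nonzero and, since $Z_+^\dagger=Z_-$,
mutually orthogonal on the sphere $\rho=1$. Corresponding vectors of the two pairs have the same norm there.

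These states are complete. Under the stabilizer $U(n-1)$ of a point of the sphere, the spinor space
consists of two copies of each representation $(0^{\,n-1-q},(-1)^q)$, $0\le q\le n-1$. By the branching
rule, a representation of $U(n)$ contains this one if and only if the two highest weights interlace,
and then contains it once. The interlacing weights are exactly those of $V_{jab}$ with $j=q$ or $j=q+1$.
By Frobenius reciprocity, the spinor fields on $S^{2n-1}$ contain $V_{jab}$ four times for
$1\le j\le n-1$, twice for $j=0,n$, and contain nothing else. Eq.~(\ref{basis}) accounts for all the
copies. We call the states with given $(j,a,b)$ a block.

Let $A,B,C,D$ be functions of $y=\rho^2$, with a prime for $d/dy$. Eqs.~(\ref{alg}, \ref{L}) give
\begin{align}
L\,(AZ_-+BZ_+)\Omega={}&\Big[A'+\frac{c_{j-1}}fA+\frac{lA+kB}y\Big]Z_+Z_-\Omega\nonumber\\
&+\Big[B'-\frac{\bar c_j}fB+\frac{lA+kB}y\Big]Z_-Z_+\Omega\,,\nonumber\\
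L\,(CZ_+Z_-+DZ_-Z_+)\Omega={}&\Big[yC'+\Big(k+1-\frac{y\,\bar c_{j-1}}f\Big)C-kD\Big]Z_-\Omega\nonumber\\
&+\Big[yD'+\Big(l+1+\frac{y\,c_j}f\Big)D-lC\Big]Z_+\Omega\,.
\end{align}
We introduce $\tau=\ln\rho$, $p=\rho^2/f$, $w=\rho/h$, and the columns
$\chi_I=\rho^{\nu+1/2}(A,B)^T$, $\chi_{II}=\rho^{\nu+3/2}(C,D)^T$. The squared norm becomes
$\int w\,|\chi|^2d\tau$, where $|\chi|$ is computed with the constant diagonal Gram matrix of
Eq.~(\ref{basis}). The mass operator becomes
\begin{gather}
(M\chi)_{II}=-\frac iw\,(\partial_\tau-X)\chi_I\,,\qquad
(M\chi)_{I}=-\frac iw\,(\partial_\tau+\bar X)\chi_{II}\,,\label{radial}\\
X(p)=\begin{pmatrix}\frac12+k-l-2p\,c_{j-1}&-2k\\-2l&\frac12-k+l+2p\,\bar c_j\end{pmatrix}.\nonumber
\end{gather}
The bar conjugates the entries. For $j=0$ only the lower diagonal entry is kept, and for $j=n$ only the
upper one.

We call the eigenvalues of $X(1)$ and $-\bar X(1)$ the exponents of sectors I and II at the southern pole.
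For $1\le j\le n-1$ put
\begin{equation}
\Delta=a-b+(n-2j)(1-\re F)-2\tilde e\,,\qquad \mu=\sqrt{(\Delta-i\im F)^2+4kl}\,,\quad\re\mu\ge0\,.
\label{mu}
\end{equation}
The real parts of the exponents of sector II are
\begin{equation}
\begin{array}{ll}
\re F-\frac12\pm\re\mu\,,&1\le j\le n-1\,,\\[2pt]
a+\frac12+(n-1)(1-\re F)-2\tilde e\,,\qquad&j=0\,,\\[2pt]
b+\frac12+(n-1)(1-\re F)+2\tilde e\,,&j=n\,.
\end{array}
\label{exps}
\end{equation}
Those of sector I have the opposite signs.

\stat{1} {\it Let $F_I=F-\frac{1-\kappa}2$ and $F_{II}=\frac{1+\kappa}2-F$. The normalizable solutions of
$M\psi=0$ in a family with the eigenvalue $\tilde e$ are exactly the following, each multiplet
appearing once.

{\bf i.} For $1\le j\le n-1$, the multiplet $V_{jab}$ in the sector $S\in\{I,II\}$, whenever
\begin{equation}
\re F_S>0\qquad\text{and}\qquad\frac{\Delta^2}{(\re F_S)^2}+\frac{4kl}{|F_S|^2}<1\,.
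\label{cond}
\end{equation}

{\bf ii.} In sector II, the multiplets $V_{0a0}$ with $a+\frac{1-\kappa}2<(n-1)(\re F-1)+2\tilde e$,
and the multiplets $V_{n0b}$ with $b+\frac{1-\kappa}2<(n-1)(\re F-1)-2\tilde e$.}

\prf The points $p=0$ and $p=1$ are regular singular points of Eq.~(\ref{radial}). A solution behaving as
$e^{\lambda\tau}$ is normalizable at $\rho=0$ if and only if $\re\lambda>-\frac12$, and at $\rho=\infty$
if and only if $\re\lambda<\frac\kappa2$.

For $j=0,n$ the behaviour at $\rho=0$ is $\lambda=\frac12-\nu$ in sector I, which is excluded, and
$\lambda=\nu-\frac12$ in sector II. Eq.~(\ref{exps}) then gives {\bf ii}.

For $1\le j\le n-1$ the eigenvalues of $X(0)$ are $\frac12\pm\nu$. Each sector has therefore, up to a
factor, one solution normalizable at $\rho=0$. Here and in case {\bf ii} this solution gives a bounded
$\phi$ near the origin. It thus solves the equation across the origin, and is smooth there by elliptic
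regularity. We must find its behaviour at infinity.

For every $c>0$ we have
$\re\mu^2+(\im\mu^2)^2/(4c^2)-c^2=\big((\re\mu)^2-c^2\big)\big(1+(\im\mu)^2/c^2\big)$.
Inserting Eq.~(\ref{mu}), we obtain
\begin{equation}
\operatorname{sign}(\re\mu-c)=
\operatorname{sign}\Big(\frac{\Delta^2}{c^2}+\frac{4kl}{c^2+(\im F)^2}-1\Big)\,.
\label{ellipse}
\end{equation}
In particular $\re\mu\ge|\Delta|$. Eq.~(\ref{cond}) is now seen to mean $\re\mu<\re F_S$, that is, both
exponents of the sector $S$ have real part below $\kappa/2$. In that case every solution is normalizable at
infinity, so the condition is sufficient.

Suppose that Eq.~(\ref{cond}) fails. If $\re\mu=0$, both exponents have the same real part, at least
$\kappa/2$, and no solution is normalizable. If $\re\mu>0$, we show that the regular solution always
grows with the larger exponent. Put $g=c_{j-1}+\bar c_j=k-l-\Delta+i\im F$ and $T=k-l-gp$. After dividing
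$\chi_I$ by $\exp\int\frac12\operatorname{tr}X\,d\tau$, its components obey
\[
\partial_\tau\alpha=T\alpha-2k\beta\,,\qquad\partial_\tau\beta=-2l\alpha-T\beta\,.
\]
Since $\partial_\tau p=2p(1-p)$, elimination of $\beta$ gives the Rosen-Morse equation~\cite{RM}
\begin{equation}
\partial_\tau^2\alpha=(\partial_\tau T+T^2+4kl)\,\alpha=\big[\nu^2(1-p)+\mu^2p-g(g+2)\,p(1-p)\big]\alpha\,.
\end{equation}
In sector II the second component obeys, in the same way, the complex conjugate equation. The regular
solution is
\begin{equation}
\alpha=p^{\nu/2}(1-p)^{-\mu/2}\;{}_2F_1\Big(\frac{\nu-\mu-g}2,\,\frac{\nu-\mu+g}2+1;\,\nu+1;\,p\Big)\,.
\label{hyper}
\end{equation}
Gauss's formula for ${}_2F_1$ at $p=1$ gives
\begin{equation}
\lim_{\tau\to\infty}e^{-\mu\tau}\alpha=
\frac{\Gamma(\nu+1)\,\Gamma(\mu)}{\Gamma\big(\frac{\nu+\mu+g}2+1\big)\,\Gamma\big(\frac{\nu+\mu-g}2\big)}\,.
\end{equation}
As $k,l\ge1$, we have $|\re g|\le|k-l|+|\Delta|<\nu+\re\mu$. All four arguments have positive real part,
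so the limit is not zero. The regular solution is therefore not normalizable. \eop

Two known results are special cases with $\kappa=1$. For $n=1$ the torsion vanishes, and {\bf ii} gives
$0\le a<2\tilde e$ or $0\le b<-2\tilde e$. These are the conditions of the refs.~\cite{hn,LM} for one
family, with $\tilde e$ in the place of $F_{56}$. For $n=2$, $F=1$ and a positive integer $\tilde e$,
case {\bf i} is empty and {\bf ii} gives $\sum_{a<2\tilde e}(a+1)=2\tilde e^2+\tilde e$ states, as in the
ref.~\cite{Smilga}. Quarks and leptons will come from the solutions {\bf i}. They appear when an exponent
at the pole crosses a threshold, much as harmonic spinors on Berger spheres appear when an eigenvalue
crosses zero~\cite{Hitchin}.

\subsection{Self-adjointness and the massive solutions}

On a space with a removed point, the presence of a massless state can depend on a boundary condition.
The next statement tells when there is no such freedom. The criterion is of the kind known for conical
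singularities~\cite{cones}. We prove it for our operator, in which $X(1)$ is not Hermitian.

\stat{2} {\it Suppose that all the numbers in Eq.~(\ref{exps}) have absolute value at least $\kappa/2$.
Then $M$ is essentially self-adjoint on smooth spinors of compact support in $\mathbb R^{2n}$. Its closure
has compact resolvent, and its kernel consists of the solutions of Statement 1.}

\prf Consider one block. In the variable $\int w\,d\tau$ it is a first order system on a finite interval,
with the ordinary $L^2$ norm. Let $r$ be the distance from one end. At the northern pole
$1/w=1/r+O(1)$, at the southern pole $1/w=1/(\kappa r)+O(1)$, and at both $X$ differs from its limit by
$O(r^2)$. If $\chi$ and $M\chi$ are square integrable, then in each sector, for $r<r_0$ with a small $r_0$,
\[
\frac{d\chi}{dr}-\frac{\Lambda}r\chi=\Phi\,,\qquad\|\Phi\|\le{\rm const}\,(\|\chi\|+\|M\chi\|)\,.
\]
The constant matrix $\Lambda$ has eigenvalues $\zeta$ with $|\re\zeta|\ge\frac12$. At the northern pole this
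follows from $\nu\ge1$, and at the southern pole it is the assumption.

For a scalar equation $\chi=r^\zeta\big({\rm const}+\int r^{-\zeta}\Phi\,dr\big)$. If $\re\zeta\ge\frac12$
we integrate from $r_0$. If $\re\zeta\le-\frac12$ we integrate from $0$, and square integrability forces the
constant to vanish. The Schwarz inequality gives $\chi=O(r^{1/2}|\ln r|^{1/2})$ in both cases. For a Jordan
block we insert this bound into the equation for the other component and gain at most one more logarithm.
Hence
\[
|\chi(r)|\le{\rm const}\;r^{1/2}|\ln r|^{3/2}\,(\|\chi\|+\|M\chi\|)\,.
\]
The boundary terms of partial integration therefore vanish on the maximal domain, and the block is
essentially self-adjoint. The same bound, together with Rellich's theorem in the interior, shows that its
resolvent is compact. An orthogonal sum of essentially self-adjoint operators is essentially self-adjoint,
which proves the first claim.

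It remains to show that the masses grow with $\nu$. The symmetry of $M$ for $F=\tilde e=0$ shows that $X(0)$
is Hermitian with respect to the Gram matrix. Its eigenvalues obey $|\lambda|\ge\nu-\frac12$. For a compactly
supported component $\chi=w^{1/2}u$ along an eigenvector,
\[
\int\frac{|\partial_\tau\chi\mp\lambda\chi|^2}w\,d\tau
=\int\Big|\partial_\tau u+\Big(\frac{\partial_\tau w}{2w}\mp\lambda\Big)u\Big|^2d\tau
\ge(\nu-1)^2\int\frac{|\chi|^2}w\,d\tau\,.
\]
The inequality follows by taking the real part of the scalar product with $u$ and using
$|\partial_\tau w|\le w$. The matrix $X(p)-X(0)$ is diagonal, with norm at most $c_*=2\max_j|c_j|$.
Since $w\le1$, we get $\|M\chi\|\ge(\nu-1-c_*)\|\chi\|$. Each $\nu$ belongs to finitely many blocks, so
only finitely many states lie below any given mass. \eop

\section{Quarks and leptons in $d=(13+1)$}
\label{fourteen}

We now take $n=5$. By Eq.~(\ref{weights}), $V_{j00}$ is the $j$-th antisymmetric power of $\bar{\bf5}$.
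For $j=1,2,3,4$ these are the representations $\bar{\bf5}$, $\overline{\bf10}$, ${\bf10}$, ${\bf5}$ of $SU(5)$.
Under $G_{SM}=S(U(3)\times U(2))$ one has~\cite{GG}
\begin{equation}
\bar{\bf5}+{\bf10}=(\bar{\bf3},{\bf1})_{1/3}+({\bf1},{\bf2})_{-1/2}+({\bf3},{\bf2})_{1/6}
+(\bar{\bf3},{\bf1})_{-2/3}+({\bf1},{\bf1})_{1}\,.
\label{SM}
\end{equation}
We call these fifteen left handed Weyl fields a generation, and keep the word family for a Weyl spinor in
$d=(13+1)$. As usual, a right handed field is counted as a left handed field in the conjugate representation.

\stat{3} {\it Take the round vielbein, $\kappa=1$, no family fields, and
\begin{equation}
\re F=1\,,\qquad 24\le(\im F)^2\le39\,,
\label{window}
\end{equation}
for example $F=1+5i$. Then $M$ is essentially self-adjoint and has a discrete spectrum. The massless states
of one Weyl spinor are exactly a left handed $\bar{\bf5}+{\bf10}$ and a right handed
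${\bf5}+\overline{\bf10}$. They form two generations.}

\prf We have $F_I=F$, $\re F_{II}=0$, $\Delta=a-b$ and $25\le|F|^2\le40$. Case {\bf ii} of Statement 1 would
need $a<0$ or $b<0$. Case {\bf i} allows only sector I, with $a=b$ and $4kl<|F|^2$. For $a=b$,
\[
4kl=\begin{cases}4(a+4)(a+1)=16,\,40,\,\dots&j=1,4\,,\\4(a+3)(a+2)=24,\,48,\,\dots&j=2,3\,.\end{cases}
\]
So exactly the four multiplets $V_{j00}$, $1\le j\le4$, are massless. Their handedness is $(-1)^{j+1}$:
$\bar{\bf5}$ and ${\bf10}$ are left handed, $\overline{\bf10}$ and ${\bf5}$ are right handed.

The numbers in Eq.~(\ref{exps}) are $a+\frac12$, $b+\frac12$ and $\frac12\pm\re\mu$. Statement 2 applies if
in each block $\re\mu=0$ or $\re\mu\ge1$. For $a\ne b$ we have $\re\mu\ge|\Delta|\ge1$. For $a=b$ we have
$\mu^2=4kl-(\im F)^2$. This is at most $0$ for $4kl\le24$ and at least $1$ for $4kl\ge40$. \eop

The theorem of the refs.~\cite{Witten,AH} does not apply, because $|K|$ is proportional to $\rho=\cot r$,
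with $r$ the distance from the southern pole. This torsion lies in $L^q(S^{10})$ for every $q<10$, and that
range cannot be enlarged. Indeed, by the Sobolev inequality a torsion in $L^{10}$ is a relatively compact
perturbation of the Dirac operator of the round sphere. That operator is invertible, so for such a torsion
the index vanishes in every representation.

\subsection{The number of generations when the family fields are present}

The {\it spin-charge-family} theory has $64$ families in $d=(13+1)$. They are labelled by the eigenvalues
$\pm\frac12$ of $\tilde S^{12},\tilde S^{56},\dots,\tilde S^{13\,14}$ and $\pm\frac i2$ of $\tilde S^{03}$,
with the product of the seven signs fixed. In Statement 3 all of them have massless states. As in the toy
model, the family fields can select among them.

\stat{4} {\it For every even $N_g$ with $0\le N_g\le128$ there are $F$, real $\tilde F_{\tilde a\tilde b}$
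and $\kappa>0$ for which $M$, acting on all $64$ families, is essentially self-adjoint with a discrete
spectrum, and its massless states are exactly $N_g$ generations. If $\tilde F_{03}$ is allowed to be
imaginary, which keeps the family matrix Hermitian, the same holds for odd $N_g$, in particular for $N_g=3$.}

\prf Put $\sigma=\re F-\frac12$ and $P=|F-\frac12|^{-2}$. We work near $\sigma=\frac5{12}$, $P=\frac1{25}$,
$\tilde e=0$. We will arrange that no number in Eq.~(\ref{exps}) vanishes. By Eq.~(\ref{ellipse}) only
finitely many of them lie in a bounded interval, so Statement 2 then applies for all sufficiently
small $\kappa$. For such $\kappa$ a solution regular at the origin is normalizable exactly when all the
exponents of its sector have negative real part.

For $j=0,5$ the numbers in Eq.~(\ref{exps}) are close to $a+\frac56$ and $b+\frac56$, so these blocks give no
solution. For the other $j$, sector II gives none, since $\sigma+\re\mu>0$. Sector I gives one if and only if
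$\re\mu<\sigma$, that is
\begin{equation}
\Delta^2/\sigma^2+4kl\,P<1\,,\qquad\Delta=a-b+(5-2j)(\tfrac12-\sigma)-2\tilde e\,.
\label{sel}
\end{equation}
A vanishing real part corresponds to equality here. For $a\ne b$, $|\Delta|$ is at least about $\frac34$.
For $a=b\ge1$ we have $4kl\ge40$. In both cases the left side exceeds $1$, so only $a=b=0$ remains.

For $j=1,2,3,4$ the value of $\Delta$ is then close to $\frac14,\frac1{12},-\frac1{12},-\frac14$.
Eq.~(\ref{sel}) reads $2\tilde e>\epsilon_1$, $2\tilde e>\epsilon_2$, $-2\tilde e>\epsilon_2$,
$-2\tilde e>\epsilon_1$, respectively, where
\[
\epsilon_1=\tfrac32-3\sigma-\sigma\sqrt{1-16P}\,,\qquad\epsilon_2=\tfrac12-\sigma-\sigma\sqrt{1-24P}\,.
\]
Both functions vanish at $(\sigma,P)=(\frac5{12},\frac1{25})$, and there
\[
\det\frac{\partial(\epsilon_1,\epsilon_2)}{\partial(\sigma,P)}
=\det\begin{pmatrix}-18/5&50/9\\-6/5&25\end{pmatrix}=-\frac{250}3\ne0\,.
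\]
For any small real $\epsilon$ we can therefore choose $F$ with $\epsilon_1=\epsilon_2=\epsilon$. A family
with $2\tilde e>\epsilon$ then gives a left handed $\bar{\bf5}$ and a right handed $\overline{\bf10}$. A family
with $-2\tilde e>\epsilon$ gives a left handed ${\bf10}$ and a right handed ${\bf5}$. Each of these pairs is one
generation. So $N_g$ is the number of those among the $128$ values $\pm2\tilde e$ which exceed $\epsilon$.

Take $(\tilde F_{12},\tilde F_{56},\dots,\tilde F_{13\,14})=\eta\,(1,2,4,8,16,32)$ with a small $\eta>0$, and
all other independent components zero. Then $2\tilde e/\eta$ runs once through the odd integers from $-63$ to
$63$. For even $N_g$ we choose $\epsilon=(64-N_g)\eta$.

If we add $\tilde F_{03}=64i\eta$, the values $\pm2\tilde e/\eta$ together run once through the odd integers
from $-127$ to $127$, because reversing seven signs reverses their product. For any $N_g$ we then choose
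$\epsilon=(128-2N_g)\eta$. In both cases $\epsilon/\eta$ is even, so equality never occurs in
Eq.~(\ref{sel}). \eop

An imaginary $\tilde F_{03}$ corresponds to treating $\tilde F^{\oplus3}$ and $\tilde F^{\ominus3}$ of the
ref.~\cite{LM} as independent real parameters. A family with $\tilde e\ne0$ feels $\tilde\omega$ as a $U(1)$
gauge field, so it is Statement 3 which uses only the vielbein and the ordinary spin connection.

\section{Symmetries of the fields and the mass protection}
\label{symmetries}

The protection of the massless states needs neither the full $U(5)$ symmetry nor the precise radial
dependence in Eq.~(\ref{fields}).

\stat{5} {\it In the setting of Statement 3 or 4, let $m_1>0$ be the smallest nonzero mass. Let $W$ be a bounded
Hermitian operator which anticommutes with $(-1)^N$ and commutes with $G_{SM}$. It may mix the families.
Then the massless states of $M+W$ include the same number of generations, Eq.~(\ref{SM}), as those of $M$.
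If $\|W\|<m_1$, there are no other massless states.}

\prf Since $M$ has compact resolvent, $W$ is relatively compact. Restrict $M+W$ to the states of one
irreducible type under $G_{SM}$, and to a map from even to odd $N$. This is a Fredholm operator, and its index
does not depend on $W$. The left handed massless states of $M$ contain only the five representations of
Eq.~(\ref{SM}), and the right handed ones only their conjugates. The two lists have no member in common.
Nothing cancels in the indices, which proves the first claim.

If $(M+W)\psi=0$ with $\psi$ orthogonal to the kernel of $M$, then $m_1\|\psi\|\le\|M\psi\|=\|W\psi\|$.
For $\|W\|<m_1$ this forces $\psi=0$, so the dimension of the kernel cannot grow. \eop

Every bounded real $G_{SM}$ invariant change of $K$ gives such a $W$. An example is the three-form
\begin{equation}
K'=\vartheta(\rho)\,\re\big[(z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2)
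\wedge(z_4\,dz_5-z_5\,dz_4)\big]\,,
\label{break}
\end{equation}
with a small nonzero smooth function $\vartheta$ of compact support in $(0,\infty)$. The bracket is
proportional to the contraction of $dz_1\wedge\dots\wedge dz_5$ with the vectors $z$ and $Yz$, where
$Y={\rm diag}(-\frac13,-\frac13,-\frac13,\frac12,\frac12)$. This contraction determines the traceless matrix $Y$.
A transformation $U\in U(5)$ replaces $Y$ by $(\det U)\,U^{-1}YU$. Comparing eigenvalues, we see that this
equals $Y$ only if $\det U=1$ and $U$ commutes with $Y$. The torsion $K+K'$ thus breaks $U(5)$ exactly to
$G_{SM}$ and leaves the number of massless quarks and leptons unchanged. In particular it breaks the central
$U(1)$, which is anomalous on $\bar{\bf5}+{\bf10}$ alone.

The discrete symmetries differ from those of the toy model. The operator
$\mathbb C_{\cal N}\cdot{\cal P}_{\cal N}$ of the refs.~\cite{HNds,LM} acts on the extra coordinates as
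$z_i\to\bar z_i$, and so reverses $J_{st}$. By Eq.~(\ref{fields}) it sends $(F,\tilde e)$ to
$(\bar F,-\tilde e)$. Since $\im F\ne0$ in Eq.~(\ref{window}), it is not a symmetry of our background.

\section{Conclusions and discussions}

We have carried the construction of the ref.~\cite{LM} from an almost $S^2$ to every even dimension, with a
Hermitian mass operator and a non-abelian group of charges. The results are the following.

{\bf a.} All normalizable massless solutions in the fields of Eqs.~(\ref{viel}, \ref{fields}) are given by the
inequalities of Statement 1, for every $n$ and all strengths.

{\bf b.} On the round almost $S^{10}$, a real torsion in the interval of Eq.~(\ref{window}) gives to one Weyl
spinor exactly two $SU(5)$ generations. All other states are massive, with a discrete spectrum, and no boundary
condition has to be chosen.

{\bf c.} With a conical pole, real family fields select any even number of generations up to $128$. One
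imaginary component, $\tilde F_{03}$, also allows any odd number.

{\bf d.} Torsion can break the charge group to that of the {\it standard model}, and the generations stay
massless.

Several questions remain open. As in the ref.~\cite{LM}, we have not found sources for the background. An action
linear in the curvature gives no torsion in these dimensions without sources, and we do not claim that our
fields solve its equations of motion or are stable. The massless generations contain no right handed neutrino.
We have not computed the nonzero masses, nor studied the electroweak break or the anomalies of the theory in
$d=(13+1)$ and of the family group.

\begin{thebibliography}{99}
\bibitem{LM} D. Lukman, N.S. Manko\v c Bor\v stnik, ``Properties of families of spinors in $d=(5+1)$ with
zweibein of an almost $S^2$ and two kinds of spin connection fields, allowing massless and massive solutions
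in $d=(3+1)$'', arXiv:1412.5826.
\bibitem{SCF} N.S. Manko\v c Bor\v stnik, {\it J. Mod. Phys.} {\bf 4} (2013) 823; arXiv:1312.1542.
\bibitem{Witten} E. Witten, ``Fermion quantum numbers in Kaluza-Klein theory'', in {\it Shelter Island II}
(MIT Press, 1985).
\bibitem{AH} M.F. Atiyah, F. Hirzebruch, ``Spin-manifolds and group actions'', in {\it Essays on Topology and
Related Topics} (Springer, 1970).
\bibitem{Wetterich} C. Wetterich, ``Dimensional reduction of fermions in generalized gravity'',
{\it Nucl. Phys.} {\bf B 242} (1984) 473.
\bibitem{Neville} D.E. Neville, ``Torsion and chiral fermions in Kaluza-Klein theories'',
{\it Phys. Rev.} {\bf D 33} (1986) 363.
\bibitem{hn} D. Lukman, N.S. Manko\v c Bor\v stnik, H.B. Nielsen, {\it New J. Phys.} {\bf 13} (2011) 103027,
arXiv:1001.4679.
\bibitem{dn} D. Lukman, N.S. Manko\v c Bor\v stnik, {\it J. Phys.} {\bf A 45} (2012) 465401, arXiv:1205.1714.
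\bibitem{Smilga} A.V. Smilga, ``Dolbeault complex on $S^4\backslash\{\cdot\}$ and $S^6\backslash\{\cdot\}$
through supersymmetric glasses'', {\it SIGMA} {\bf 7} (2011) 105, arXiv:1105.3935.
\bibitem{Krasnov} K. Krasnov, ``Twisted Dirac zero modes on the canonical bundle of
$\mathbb{CP}^1\times\mathbb{CP}^2$ and the fermions of one generation'', arXiv:2612.05745.
\bibitem{Baptista} J. Baptista, ``Chiral interactions of fermions and massive gauge fields in Kaluza-Klein
models'', arXiv:2506.09126.
\bibitem{Folland} G.B. Folland, ``The tangential Cauchy-Riemann complex on spheres'',
{\it Trans. Amer. Math. Soc.} {\bf 171} (1972) 83.
\bibitem{RM} N. Rosen, P.M. Morse, {\it Phys. Rev.} {\bf 42} (1932) 210.
\bibitem{Hitchin} N. Hitchin, ``Harmonic spinors'', {\it Adv. Math.} {\bf 14} (1974) 1;
C. B\"ar, ``Metrics with harmonic spinors'', {\it Geom. Funct. Anal.} {\bf 6} (1996) 899.
\bibitem{cones} A.W. Chou, {\it Trans. Amer. Math. Soc.} {\bf 289} (1985) 1;
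J. Br\"uning, R. Seeley, {\it Amer. J. Math.} {\bf 110} (1988) 659.
\bibitem{GG} H. Georgi, S.L. Glashow, {\it Phys. Rev. Lett.} {\bf 32} (1974) 438.
\bibitem{HNds} N.S. Manko\v c Bor\v stnik, H.B. Nielsen, {\it JHEP} {\bf 04} (2014) 165, arXiv:1212.2362.
\end{thebibliography}
\end{document}
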